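# Hyperbolic Coxeter polyhedra with mutually intersecting facets and no angle π/4

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *polyhedron* here means a finite-volume Coxeter polyhedron in $\mathbb H^n$ any two of whose facets meet in $\mathbb H^n$. The best previous results are the following.

- Felikson and Tumarkin [FT] classified the simple polyhedra. A compact one has $n\le4$ and is a simplex or one of Esselmann's seven 4-polytopes. A simple non-compact one is a simplex or one further 4-polytope, which has angles $\pi/2,\pi/3,\pi/4$.
- Prokhorov [Pr] classified the polyhedra with angles $\pi/2,\pi/3$ only. There are 34: eighteen simplices, fourteen pyramids, and two others, $P_1\subset\mathbb H^8$ and $P_2\subset \mathbb H^9$.
- Bredon [Br] proved that every angle $\pi/m$ has $m\le6$ when $n\ge7$. Her main theorem concerns *ADEG-polyhedra*, whose angles lie in $\{\pi/2,\pi/3,\pi/6\}$ and include $\pi/6$. It states that there are 24, of which three are neither simplices nor pyramids.

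We show that Bredon's list is incomplete, determine the complete list, and remove the restriction on angles smaller than $\pi/4$.

**Theorem 1.** *There are exactly 29 ADEG-polyhedra: four triangles, seven tetrahedra, the eleven pyramids of §2.3, and the following seven, described in §3.*

| | $Z_1$ | $Z_2$ | $T_5$ | $T_7$ | $P_\star$ | $Q_{16}$ | $Q_{22}$ |
|---|---|---|---|---|---|---|---|
| dimension | 5 | 5 | 5 | 7 | 9 | 11 | 11 |
| facets | 8 | 8 | 9 | 18 | 14 | 16 | 22 |

The polyhedra $T_5,T_7,Q_{16},Q_{22}$ are counterexamples to the main theorem of [Br]. The fifth entry missing from its table is a known pyramid in $\mathbb H^8$. We do not claim that the four reflection groups are absent from tables of reflective lattices such as [SW].

**Theorem 2.** *If $n\ge5$, every dihedral angle of a polyhedron is $\pi/2$, $\pi/3$, $\pi/4$ or $\pi/6$.*

This lowers Bredon's threshold from 7 to 5 and also excludes $\pi/5$. The threshold is optimal, since Esselmann's polytopes have angles $\pi/5,\pi/8,\pi/10$. Together with Prokhorov's list, the two theorems give:

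**Corollary 3.** *In dimensions $n\geq5$ there are exactly 47 polyhedra with no angle $\pi/4$: thirteen simplices, twenty-five pyramids, $P_1$, $P_2$, and the seven in the table.*

We do not classify the polyhedra that have an angle $\pi/4$.

The induction over faces with angle $\pi/6$ is Bredon's idea, building on Borcherds, Allcock and [FT]. We replace her computer search by a compatibility condition between the cusps of such a face. Theorem 2 rests on a discriminant argument. We use [FT], [Pr] and the classical tables of Coxeter simplices [JKRT], but not the classification in [Br].

## 2. Tools

### 2.1. Diagrams

Identify the nodes of the Coxeter diagram $\Sigma$ with outward normals of squared length 2. The *weight* of two nodes is
$$w(u,v)=-\langle u,v\rangle=2\cos(\pi/m_{uv}).$$
We write $u\sim v$ for a simple edge (weight 1) and $u\equiv v$ for a *6-edge* (weight $\sqrt3$). The nodes orthogonal to a subdiagram $S$ form $S^\perp$. We use the following standard facts [Vi, FT].

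**(V1)** Faces of codimension $k$ correspond to spherical subdiagrams with $k$ nodes. Ideal vertices correspond to affine subdiagrams of rank $n-1$, which we call *cusps*. Every connected affine subdiagram is a component of a unique cusp. Every edge of the polyhedron has two ends, finite or ideal.

**(V2)** No proper subdiagram is the diagram of a polyhedron of the same dimension.

**(V3)** No connected affine subdiagram has rank $n-2$. Otherwise its cusp would contain $\tilde A_1$.

**(V4)** Let $S$ be a maximal connected spherical subdiagram. The facets of its face correspond to $S^\perp$. If $n-|S|\ge2$, this face is a polyhedron with diagram $S^\perp$.

### 2.2. Levels and balls

A connected affine diagram $\sigma$ has a null vector $\delta_\sigma=\sum m_k k$ with positive *marks* $m_k$, the smallest equal to 1. Nodes of mark 1 are *special*. For $\tilde G_2$, written $a\sim b\equiv c$, the marks are $1,2,\sqrt3$. The *level* of a node $y\notin\sigma$ is
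$$h_\sigma(y)=-\langle y,\delta_\sigma\rangle=\sum_k m_kw(y,k).$$
The null vectors of the components of a cusp are proportional. Hence the nodes outside the cusp, called *outer*, have positive levels. For two components $\sigma,\sigma'$, the ratio $h_\sigma(y)/h_{\sigma'}(y)$ does not depend on the outer node $y$.

Suppose these ratios are all 1, and write $h$ for the common level. Put the cusp at infinity in the upper half-space model. Its facets lie over the walls of a product $\Delta$ of Euclidean simplices.

After scaling, an outer node $y$ is a hemisphere of radius $r_y=\sqrt2/h(y)$. Its centre $z_y\in\Delta$ is at distance $r_yw(y,k)/2$ from the wall $k$. Moreover,
$$-\langle y,y'\rangle=\tfrac12h(y)h(y')\left(|z_y-z_{y'}|^2-r_y^2-r_{y'}^2\right).\tag{1}$$
This is a geometric form of Prokhorov's formula. It also holds for null vectors, with radius 0. In particular, the weights between outer nodes are determined by their weights with the cusp.

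Conversely, walls and balls with Coxeter weights bound a region with the corresponding Coxeter diagram [Vi]. **This region has finite volume exactly when the closed balls cover $\Delta$.** Indeed, finite volume means that the polyhedral cone in $\mathbb R^{n,1}$ lies in the closed future cone. This fails exactly when its interior meets the light cone, that is, when some point of $\Delta$ is outside all the closed balls.

### 2.3. Standard diagrams

Let $\sigma_1,\dots,\sigma_m$ be of types $\tilde A_r$ $(r\ge2)$, $\tilde D_r$, $\tilde E_r$ or $\tilde G_2$. The *standard diagram* $\Pi(\sigma_1,\dots,\sigma_m)$ is obtained by joining a new node $x$ by simple edges to one special node $a_i$ of each $\sigma_i$. At the *main cusp* $\bigcup\sigma_i$, the ball of $x$ has squared radius 2 and is centred at a vertex $o$ of $\Delta$.

In the simplex of $\sigma_i$, let $\rho(\sigma_i)$ be the largest squared distance from the vertex opposite $a_i$ to another vertex. A node opposite a farthest vertex is called *far*. The usual fundamental weights give:

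| $\sigma$ | $\tilde A_r$ | $\tilde D_r$ | $\tilde E_6$ | $\tilde E_7$ | $\tilde E_8$ | $\tilde G_2$ |
|---|---|---|---|---|---|---|
| $\rho(\sigma)$ | $\lfloor (r+1)^2/4\rfloor/(r+1)$ | $r/4$ | $4/3$ | $3/2$ | $1$ | $2/3$ |
| mark of a far node | 1 | 1 | 1 | 1 | 2 | $\sqrt3$ |

The far node of $\tilde E_8$ is its end node of mark 2.

Put $\rho=\sum\rho(\sigma_i)$. The volume is finite exactly when $\rho\le2$. If $\rho<2$, there is only one cusp. If $\rho=2$, the other cusps are obtained by deleting one far node from each $\sigma_i$.

Prokhorov's fourteen pyramids are the standard diagrams with $m\ge2$, $\rho\le 2$ and no $\tilde G_2$. The eleven pyramids of Theorem 1 are:

- $\Pi(\tilde G_2,\sigma)$ for $\sigma=\tilde G_2,\tilde A_2,\tilde A_3,\tilde A_4,\tilde D_4,\tilde D_5,\tilde E_6,\tilde E_8$;
- $\Pi(\tilde G_2,\sigma,\sigma')$ for $\sigma,\sigma'\in\{\tilde G_2,\tilde A_2\}$.

The diagram $P_1$ has as nodes the ordered pairs $ij$ of distinct elements of $\{1,2,3,4\}$, with $ij\sim ik$ and $ij\sim ji$. The diagram $P_2$ consists of three 4-cycles $l_i\,p_i\,r_i\,p_i'$ and the edges $r_i\sim l_{i+1}$, with indices modulo 3.

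## 3. The seven exceptional polyhedra

**$Z_1$ and $Z_2$** are the 8-cycles with labels $(6,3,6,3,6,3,6,3)$ and $(3,3,6,3,6,6,3,6)$. They are due to Im Hof [IH].

**$T_5$ and $T_7$.** For $k=2,3$, take $k$ copies of $\tilde A_2$, with nodes $(i,j)$, where $1\le i\le k$ and $j\in\mathbb Z/3$. Add a node for each word $u\in(\mathbb Z/3)^k$ with sum zero, and put $u\equiv(i,u_i)$ for all $i$. Join two words by a simple edge if they differ in three places. This is $T_{2k+1}$.

Here $\Delta$ is a product of equilateral triangles of squared side $2/3$. The balls have squared radius $2/3$ and are centred at the vertices given by the words. Formula (1) gives the stated weights between words.

Let $k=3$. Extend each triangle to a triangular tiling with 3-coloured vertices. The triples of vertices with colour sum zero form the lattice $E_6^*$, of minimal norm $4/3$. Its squared covering radius is $2/3$ [CS, Ch. 4, §8.3]. The reflections in the walls of $\Delta$ preserve this lattice, so every point of $\Delta$ has a nearest lattice point in $\Delta$. Hence the nine balls cover $\Delta$.

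Now restrict to the face where the third coordinate is the vertex 0. The six balls with $u_3\ne0$ meet this face in single points, so the other three cover it. This settles $k=2$.

For the remaining examples, write copies of $\tilde G_2$ as $a_i\sim b_i\equiv c_i$. The triangle of $\tilde G_2$ has vertices $A,B,C$ opposite $a,b,c$, with
$$|AB|^2=\tfrac12,\qquad |BC|^2=\tfrac16,\qquad |AC|^2=\tfrac23.$$
It is right-angled at $B$, so its points satisfy
$$|q-A|^2+|q-C|^2\le\tfrac23,\quad\text{with equality only at }A,B,C.\tag{2}$$
In all three examples the outer nodes are mutually orthogonal, by (1). The *power* of $q$ for a ball is $|q-z|^2-r^2$.

**$P_\star$** (Bredon). Take four copies of $\tilde G_2$, with $x\sim a_i$ and $y\sim c_i$ for all $i$. The balls have centres $A^4,C^4$ and squared radii $2,\frac23$. By (2), the two powers have sum at most 0, so the balls cover $\Delta$. The points in neither open ball are $B^4$ and the four permutations of $(A,C,C,C)$. Thus $P_\star$ has six cusps.

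**$Q_{16}$.** Take two copies of $\tilde G_2$ and one $\tilde E_6$ with end nodes $e_0,e_1,e_2$. Add $x\sim a_1,a_2,e_0$. For $j=1,2$, add $y_j\sim c_1,c_2$ with $y_j\equiv e_j$.

Let $q_j$ be the vertex opposite $e_j$. The centres are $(A,A,q_0)$ and $(C,C,q_j)$, with squared radii $2$ and $\frac23$. By (2), it suffices to prove, on the simplex of $\tilde E_6$, that
$$|q-q_0|^2+\min_{j=1,2}|q-q_j|^2\le\tfrac43.$$

Put the origin at the vertex opposite the branch node. The simplex is the convex hull of three triangles in mutually orthogonal planes. The $j$-th is congruent to $ABC$, with $C$ at the origin and $A$ at $q_j$.

Write $q=\sum\lambda_jp_j$ as a convex combination of points of these triangles, and put $f_j=q\cdot q_j\ge0$. By (2), $|p_j|^2\le p_j\cdot q_j$. Therefore
$$|q|^2\le\sum\lambda_jf_j\le f_0+\max(f_1,f_2),$$
which is the required inequality.

**$Q_{22}$.** Take five copies of $\tilde G_2$. Add $x\sim a_i$ and $z\sim b_i$ for all $i$. Add $y_1,\dots,y_5$ with $y_i\equiv a_i$ and $y_i\sim c_j$ for $j\ne i$.

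The balls of $x,z$ have centres $A^5,B^5$ and squared radii $2,\frac12$. The ball of $y_i$ has squared radius $\frac23$, and its centre has $A$ in place $i$ and $C$ elsewhere.

Let $\alpha_i,\gamma_i$ be the barycentric coordinates at $A,C$ in the $i$-th triangle. Put
$$M=\sum\left(\alpha_i^2+\tfrac13\gamma_i^2\right),\qquad \alpha=\sum\alpha_i,\qquad\gamma=\sum\gamma_i,$$
$$\kappa=\max_i\left(\alpha_i-\tfrac13\gamma_i\right),\qquad\beta=\kappa+\tfrac13\gamma,\qquad N=\max(1,\alpha,\beta).$$
Twice the powers for $z$, $x$ and the nearest $y_i$ are $M-1$, $M+1-2\alpha$ and $M+1-2\beta$. So we must show that $M\le2N-1$.

If $\kappa\ge0$, then since $\kappa\le 1$,
$$M=\sum\left[\alpha_i\left(\alpha_i-\tfrac13\gamma_i\right)+\tfrac13\gamma_i(\alpha_i+\gamma_i)\right]\le\beta+\kappa(\alpha-1)\le2N-1.$$

Otherwise $\kappa=-g/3$ with $0<g\le1$. Put $u_i=\gamma_i-3\alpha_i\ge g$ and $v_i=\alpha_i+\gamma_i\le1$. Using $(u_i-g)(1-v_i)\ge0$, we get
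$$3\alpha_i^2+\gamma_i^2=u_iv_i-\alpha_iu_i+3\alpha_iv_i\le(1+g)\gamma_i-g.$$
Summing and using $\gamma=3\beta+g$ gives
$$3M\le3\beta+g(3\beta+g-4)\le6N-3.$$

Thus all seven polyhedra exist.

## 4. Proof of Theorem 1

If $n\le4$, every cusp is connected, because its components have rank at least 2. So the polyhedron is simple. By [FT] and the tables of simplices, it is one of four triangles or seven tetrahedra.

Let $n\ge5$ and argue by induction on $n$. For a 6-edge $E=\{b,c\}$, the face $E^\perp$ is a polyhedron of dimension $n-2$, by (V4). By induction and [Pr], it is one of the following:

- a standard diagram with $\rho\le2$;
- one of ten non-standard simplices, namely $[3,6,3]$, $[6,3,6]$ and the eight in §4.2(a);
- $P_1$, $P_2$, or one of the seven exceptional polyhedra.

### 4.1. Tails

A *tail* of $E$ is a node $t$ such that $E\cup\{t\}$ is of type $\tilde G_2$. By (V1), tails correspond bijectively to cusps of $E^\perp$.

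Let $t$ be a tail and $\sigma$ a component of the corresponding cusp of $E^\perp$. Within $E^\perp$, the node $t$ is joined exactly to the outer nodes $x$ of that cusp. For these, $w(t,x)=h_{E\cup t}(x)$. This gives:

**(T1)** The weights $w(t,x)\in\{1,\sqrt3\}$ are proportional to the levels $h_\sigma(x)$.

For another tail $t'$, put
$$D(t,t')=-\langle\delta_{E\cup t},\delta_{E\cup t'}\rangle=h_{E\cup t}(t').$$
Computing this level both by proportionality and directly gives:

**(T2)**
$$D(t,t')=\frac{w(t,x)\,h_\sigma(t')}{h_\sigma(x)}=\begin{cases}2+w(t,t')&\text{if $t,t'$ are joined to the same end of }E,\\ \sqrt3+w(t,t')&\text{otherwise.}\end{cases}$$

Hence $D\in\{2,3,2+\sqrt3\}\cup\{\sqrt3,1+\sqrt3,2\sqrt3\}$. Its value determines both $w(t,t')$ and whether the ends agree.

### 4.2. Faces that cannot occur

**(a) Eight simplices.** These are the following diagrams $\sigma\cup\{x\}$:

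- $\tilde A_2$, with $x$ simply joined to two or three nodes;
- $\tilde A_3$, with $x$ simply joined to two opposite nodes;
- $\tilde D_4$, with $x$ simply joined to the centre;
- $\tilde G_2$, where $x$ has weights $(0,1,0)$, $(1,1,0)$, $(1,0,1)$ or $(\sqrt3,0,1)$ on the nodes of marks $1,2,\sqrt3$.

In each case $h_\sigma(x)\ge2$, and deleting a suitable special node of $\sigma$ gives a second cusp. Then $D\le3/2$, contradicting (T2).

**(b) $P_2,T_7,Q_{16},Q_{22}$.** Each has an affine subdiagram with two outer nodes whose levels have ratio 2, contradicting (T1).

| face | affine subdiagram | outer nodes | levels |
|---|---|---|---|
| $P_2$ | $\tilde D_8$, omitting $l_1,p_2',r_3$ | $l_1,\ p_2'$ | $2,\ 4$ |
| $T_7$ | $(1,1),(1,0),000$ | $120,\ 012$ | $\sqrt3,\ 2\sqrt3$ |
| $Q_{16}$ | $y_1,c_1,b_1$ | $c_2,\ y_2$ | $1,\ 2$ |
| $Q_{22}$ | $a_1,b_1,c_1$ | $x,\ z$ | $1,\ 2$ |

**(c) $T_5$.** Write its triangles as $\{p_j\}$ and $\{q_j\}$, with $p_j\equiv u_j\equiv q_j$ for $j=0,1,2$. For $\sigma=\{p_2,p_1,u_1\}$, the outer nodes $p_0,q_1,u_2$ have levels $3,3,\sqrt3$. So its tail has $w(t,u_2)=1$. Exchanging the indices 1 and 2 gives a tail $t'$ with $w(t',u_1)=1$. Then $D(t,t')=1$, which is impossible.

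**(d) $P_1$.** Deleting $\{ij,ji,kl,lk\}$, where $\{i,j,k,l\}=\{1,2,3,4\}$, leaves a cusp $\tilde A_7$. There are three such cusps. Each has a tail joined to the four deleted nodes with a common weight.

Two such tails, of weights $s,s'$, have $D=2ss'$. So at most one of the three has weight $\sqrt3$. By symmetry we may take tails $y\sim13,31,24,42$ and $y'\sim14,41,23,32$. They are orthogonal and joined to the same end of $E$, say $c$.

The tail $t$ of the triangle $\{12,13,14\}$ is joined to $21,31,41$ with a common weight $s$, and $D(t,y)=D(t,y')=s$. So $s=\sqrt3$, $t\sim b$, and $t\perp y,y'$. The 8-dimensional face $\{t,21\}^\perp$ now contains the cycle $c,y,42,43,34,32,y'$ of type $\tilde A_6$. This contradicts (V3).

**(e) $Z_2$.** Number the cycle $0,\dots,7$, with 6-edges $23,45,56,70$. For $i=0,1,2$, let $t_i$ be the tail of the cusp omitting $i$ and $i+4$. By (T1),
$$0\sim t_0\equiv4,\qquad 2\sim t_2\equiv6,\qquad w(t_1,1)=w(t_1,5)=s.$$
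We have $D(t_0,t_2)=2$ and $D(t_0,t_1)=s$. So $s=\sqrt3$ and $t_0\perp t_1,t_2$, and we may assume $t_0,t_2\sim b$ and $t_1\sim c$.

The cusp containing $\tau=\{b,t_0,4\}$ also contains the component $\{2,1,t_1\}$ and the nodes $6,7$. Since $n=7$, its last component is $\tau'=\{6,7,z\}$ for some node $z$.

On $\tau$ and $\tau'$, the node $t_2$ has levels $1$ and at least $\sqrt3\,m_6$, while $c$ has levels $\sqrt3$ and $m_zw(c,z)$. Hence $m_zw(c,z)\ge3m_6$. This forces $m_z=\sqrt3$, $m_6=1$ and $h_{\tau'}=\sqrt3\,h_\tau$. For the node 5 we obtain $\sqrt3+\sqrt3\,w(5,z)=3\sqrt3$, which is impossible.

**(f) Standard diagrams with $\rho=2$ and a component $\tilde A_2$, $\tilde D_4$ or $\tilde D_8$.** Such a component has two farthest vertices at squared distance at most 1. Choose two cusps differing only in that coordinate. Their tails have level at most $\sqrt3$ at the main cusp. Applying (1) in $E^\perp$ to their null vectors gives $D\le3/2$, contradicting (T2).

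**(g) $\Pi(\tilde A_3,\tilde E_8)$.** The tail of the second cusp would have equal levels on the two components. But these levels lie in $\{1,\sqrt3\}$ and $\{2,2\sqrt3\}$ respectively.

The surviving faces are $[3,6,3]$, $[6,3,6]$, $Z_1$, $P_\star$, the standard diagrams with $\rho<2$, and
$$\Pi(\tilde A_7),\quad\Pi(\tilde A_3,\tilde A_3),\quad\Pi(\tilde G_2,\tilde E_6),\quad\Pi(\tilde G_2,\tilde G_2,\tilde G_2),\quad\Pi(\tilde E_8,\tilde E_8).\tag{3}$$
The diagrams in (3) have $2,2,3,2,2$ cusps, and $Z_1$ has four. In particular, **every 6-edge has at most six tails.**

### 4.3. The non-standard faces

By (V2), it suffices in each case to find one of our diagrams inside $\Sigma$.

**Face $[3,6,3]$.** The two tails are joined to the ends of the path, with weights $s,s'$. Here $D=ss'/\sqrt3$. So $s=s'=D=\sqrt3$, and we obtain $Z_1$.

**Face $[6,3,6]$.** Write it as $x\equiv p\sim q\equiv x'$, with tails $t,t'$ joined to $x,x'$ with weights $s,s'$. Here $D=ss'$. If $D=\sqrt3$, we obtain $Z_2$.

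Otherwise $D=3$, and $t,t'$ form a triangle with one end of $E$, say $b$. The other component of its cusp is $\{p,q,y\}$ for a new node $y$. This node is joined to $c$ and is not a tail, so $y\equiv c$. Comparing levels on $\{t,b,c\}$ and $\{p,q,x'\}$ gives
$$3=w(y,p)+2w(y,q)+\sqrt3\,w(y,x').$$
As $y$ is joined to $p$ or $q$, we get $y\sim p,q$ and $y\perp x'$. Symmetrically $y\perp x$. This is $T_5$.

From now on write $E=\{b_1,c_1\}$ and $\sigma_1=\{a_1,b_1,c_1\}$, where $a_1\sim b_1$ is a specified tail.

**Face $Z_1$.** Write it as two copies $\sigma_2,\sigma_3$ of $\tilde G_2$, together with $c_2\sim x_2\equiv a_3$ and $c_3\sim x_3\equiv a_2$. Its cusps omit
$$\{x_2,x_3\},\quad\{a_2,a_3\},\quad\{b_2,b_3\},\quad\{c_2,c_3\}.$$
Call their tails $a_1,x_1,u_1,y_1$. By (T1), each has equal weights on its two outer nodes, say $s_0,s_1,s_2,s_3$ respectively.

Since $D(a_1,x_1)=s_0s_1/\sqrt3$ and $D(u_1,y_1)=s_2s_3/\sqrt3$, all four weights are $\sqrt3$. So $D(a_1,\cdot)$ takes the values $\sqrt3,2\sqrt3,3$ on $x_1,u_1,y_1$. Their edges to $\sigma_1$ are therefore exactly
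$$x_1\sim c_1,\qquad a_1\equiv u_1\sim c_1,\qquad y_1\sim a_1,b_1.$$

The configuration $\bigcup\sigma_i\cup\{x_1,x_2,x_3\}$ is symmetric in the three indices. By (V2), the faces $\{b_2,c_2\}^\perp$ and $\{b_3,c_3\}^\perp$ are also $Z_1$. Repeating the argument gives nine distinct outer nodes $x_i,u_i,y_i$ with prescribed weights on $\bigcup\sigma_i$. By (1), every ADEG-polyhedron with a face $E^\perp=Z_1$ thus contains the same 18-node diagram.

The polyhedron $T_7$ has 18 nodes, and $\{000,(1,0)\}^\perp=Z_1$ in it. Hence that diagram is $T_7$.

**Face $P_\star$.** Write it as $\sigma_2\cup\dots\cup\sigma_5\cup\{x,y_1\}$. The tail $a_1$ of the cusp $\bigcup_{i\ge2}\sigma_i$ satisfies $x\sim a_1\equiv y_1$.

For $j\ge2$, let $y_j$ be the tail of the cusp containing $\{y_1,c_j,b_j\}$. By (T1), $y_j\equiv a_j$ and $y_j\sim c_k$ for $k\ge2$, $k\ne j$. Since $D(a_1,y_j)=\sqrt3$, also $y_j\sim c_1$ and $y_j\perp a_1$.

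The last cusp is $2\tilde D_4$. Its tail $z$ is joined to $b_2,\dots,b_5$ with a common weight $s$. We have $D(a_1,z)=2s$ and $D(y_j,z)=\sqrt3\,s$.

If $s=1$, we obtain $Q_{22}$. If $s=\sqrt3$, then $z\equiv a_1$ and $z\sim c_1,y_2,\dots,y_5$. The 6-edge $\{a_1,z\}$ then has seven tails $x,b_1,c_1,y_2,\dots,y_5$, which is impossible.

### 4.4. All faces standard

We may now assume that the face of every 6-edge is standard. Let $E^\perp=\Pi(\sigma_2,\dots,\sigma_m)$, with central node $x$ and $\rho=\sum_{i\geq2}\rho(\sigma_i)$. Let $a_1$ be the tail of its main cusp.

**Claim: $a_1\sim x$.**

Suppose instead that $E'=\{a_1,x\}$ is a 6-edge. The cusp containing $\{b_1,a_1,x\}$ contains every $\sigma_i\setminus a_i$ with $i\ge2$. So it contains a further node $y$ joined to $\sigma_2\setminus a_2$. As $y\notin E^\perp$, it is joined to $c_1$. Comparison with $x$ shows that $h_{\sigma_i}(y)=w(y,c_1)$ for all $i\ge2$.

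If $w(y,c_1)=\sqrt3$, then either $y$ has a 6-edge to $\sigma_2\setminus a_2$, or $\sigma_2=\tilde G_2$ and $y\sim c_2$. Either way, $E'^\perp$ contains a second 6-edge not orthogonal to $\{y,c_1\}$. This does not happen in a standard diagram.

So $y$ is a second tail of $E$, of level 1 on each $\sigma_i$ with $i\geq 2$. All far nodes are then special. By (3), $E^\perp$ is $\Pi(\tilde A_7)$ or $\Pi(\tilde A_3,\tilde A_3)$.

- In the first case, the 8-dimensional face $E'^\perp$ contains an $\tilde E_6$ centred at the far node, with one arm $y,c_1$.
- In the second, the 7-dimensional face $E'^\perp$ contains a $\tilde D_5$. It consists of $c_1$, $y$, both far nodes, and the two neighbours of the far node in $\sigma_2$.

Both contradict (V3), which proves the claim.

Thus $\Sigma\supset\Pi(\sigma_1,\dots,\sigma_m)$, and all components of this cusp give the same level $h$.

**Case $\rho\le4/3$.** This subdiagram has finite volume. So $\Sigma$ is one of the eleven pyramids.

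**Case $4/3<\rho<2$.** Here $a_1$ is the only tail of $E$.

First suppose that some $\sigma_i$ has a special far node $k$. Choose a vertex $q$ of $\Delta$ all of whose coordinates are farthest, the $i$-th being opposite $k$. Then $|q-o|^2=\rho+\frac23>2$. So the vertical edge over $q$ ends on an outer facet $y\ne x$. The projection of $y$ to the span of the walls through $q$ has squared length at most 2.

The node $y$ is joined to $E$ and is not a tail, so $h(y)\ge3$. Let $\theta$ be the highest root of $S=\sigma_i\setminus k$, and let $\mu$ be the projection of $y$ to the span of $S$. Then
$$-\langle\mu,\theta\rangle=\sum_{j\in S}m_jw(y,j)=h(y)-w(y,k)>1.$$
Either $y$ has a 6-edge to $S$, so that $S\cup\{y\}$ is not spherical, or this sum is at least 2. In both cases $|\mu|^2\ge2$.

Therefore $|\mu|^2=2$, and $y$ is orthogonal to the other walls through $q$, including $a_1,b_1$. It follows that $h(y)=3$. The marks of $\sigma_i$ are integers and $-\langle\mu,\theta\rangle\le2$, so $w(y,k)=1$ and $\mu=-\theta$.

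Thus $z_y=q-\theta/3$. The point $o$ lies on the wall $k$, so $(q-o)\cdot\theta=1$. Hence
$$|z_y-o|^2=\rho+\tfrac29<2+\tfrac29=r_x^2+r_y^2,$$
contradicting (1).

If no far node is special, then $\sigma_2=\tilde G_2$ and $\sigma_3=\tilde E_8$, with far node $e$, and $n=13$. The nodes $a_1,a_2,x$ and $\sigma_3\setminus e$ form a $\tilde D_{10}$. The other component of its cusp has rank 2 and contains the orthogonal nodes $c_1,c_2$. So it is a $\tilde G_2$ whose middle node $y$ satisfies $y\equiv c_i$ for some $i$. Comparing levels gives $3+2w(y,b_i)=2w(y,e)$, which is impossible.

**Case $\rho=2$.** We go through (3). Any further tail $y$ is joined to far nodes $k_i\in\sigma_i$, and $D(a_1,y)=h(y)$.

1. *$\Pi(\tilde A_7)$.* Here $n=10$. There is an $\tilde E_8$ with branch node $a_2$, one arm $x,a_1$, and arms of lengths 1 and 5 in the cycle. This contradicts (V3).

2. *$\Pi(\tilde A_3,\tilde A_3)$.* By (T2), $h(y)=\sqrt3$, so $y\equiv k_2,k_3$ and $y\perp a_1$. The 7-dimensional face $\{y,k_3\}^\perp$ contains the $\tilde D_5$ formed by $a_1,a_3,x$ and $\sigma_2\setminus k_2$. This contradicts (V3).

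3. *$\Pi(\tilde G_2,\tilde E_6)$.* Both further tails have $h=\sqrt3$. We obtain $Q_{16}$.

4. *$\Pi(\tilde G_2,\tilde G_2,\tilde G_2)$.* If $h(y)=\sqrt3$, we obtain $P_\star$. Otherwise $h(y)=3$, so $y\sim a_1,b_1$ and $y\equiv c_2,c_3,c_4$.

   Then $\{y,c_2\}$ has two tails, $a_1$ and $b_1$. Its 7-dimensional face must again be $\Pi(\tilde G_2,\tilde G_2,\tilde G_2)$, by (3) and item 2. This face contains $x,a_2,a_3,a_4,b_3,b_4$ but not $c_3$. So it contains a new node $c'\equiv b_3$ orthogonal to $a_4,b_4$. The level of $c'$ is at least $2\sqrt3$ on $\sigma_3$ and at most 3 on $\sigma_4$, a contradiction.

5. *$\Pi(\tilde E_8,\tilde E_8)$.* Here $n=19$. If $y\sim k_2,k_3$, the cycle through $x$ and $y$ is an $\tilde A_{17}$, contradicting (V3). Otherwise $h(y)=2\sqrt3$, so $a_1\equiv y\sim c_1$. Then $\{a_1,y\}$ has three tails $x,b_1,c_1$. No surviving 17-dimensional face has three cusps.

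This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $n\ge5$, with arbitrary labels. A simple polyhedron is then a simplex [FT], and its labels are at most 4. So assume that some cusp has at least two components.

Suppose there is a label 5 or a label at least 7. Extend that edge to a maximal connected spherical subdiagram $S$, of type $I_2(m)$, $H_3$ or $H_4$. No affine diagram contains $S$, so its face is compact.

The face has dimension $d=n-|S|\ge1$. If $d=1$, its two ends together with $S$ would form a spherical diagram of rank $n+1$, which is impossible. By (V4) and [FT], $2\le d\le4$, and $S^\perp$ is a compact simplex diagram or an Esselmann diagram.

Put $\varphi=(1+\sqrt5)/2$. Determinants below are those of Gram matrices with diagonal entries 2.

### 5.1. A discriminant condition

Let $K$ be the real abelian field generated by all the weights. The nodes span a quadratic space of dimension $n+1$ over $K$.

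Delete one node from each component of the chosen cusp, obtaining a spherical diagram $R$ of rank $n-1$. Its orthogonal complement is an isotropic plane over $K$. So the space has discriminant $-\det R$.

Suppose that $S'$ is spherical, $L\subset S'^\perp$ is a compact simplex diagram, and $|S'|+|L|=n+1$. Then
$$\det S'\cdot\det L\in-\det R\cdot(K^\times)^2.\tag{4}$$
Determinants of spherical diagrams are totally positive. Hence **every Galois conjugate of $\det L$ is negative.**

The compact simplex diagrams with four or five nodes have the following determinants. Round brackets denote cycles.

| $L$ | $\det L$ | $L$ | $\det L$ |
|---|---|---|---|
| $[3,5,3]$ | $5-4\varphi$ | $(3,3,3,4)$ | $-1-2\sqrt2$ |
| $[5,3,4]$, $[5,3,3,4]$ | $2-2\varphi$ | $(3,3,3,5)$ | $2-5\varphi$ |
| $[5,3,5]$ | $6-5\varphi$ | $(3,4,3,4)$ | $-7$ |
| $[5,3^{1,1}]$, $[5,3,3^{1,1}]$ | $4-4\varphi$ | $(3,4,3,5)$ | $-1-(2+2\sqrt2)\varphi$ |
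| $[5,3,3,3]$ | $6-4\varphi$ | $(3,5,3,5)$ | $1-7\varphi$ |
| $[5,3,3,5]$ | $8-6\varphi$ | $(3,3,3,3,4)$ | $-2-2\sqrt2$ |

A triangle with weights $p,q,r$ has determinant $2(4-p^2-q^2-r^2-pqr)$.

Apply $\varphi\mapsto1-\varphi$ if a label 5 is present, and $\sqrt2\mapsto-\sqrt2$ otherwise. Every determinant in the table becomes positive except $-7$. The same happens for the triangle $(2,3,8)$, and for every hyperbolic triangle with labels at most 5 except $(3,4,4)$.

Each Esselmann diagram [FT, Fig. 1] contains an edge orthogonal to a triangle of type $(2,4,5)$, $(2,5,5)$, $(2,3,8)$ or $(3,3,4)$. Adjoining that edge to $S$ contradicts (4). Two cases remain:

- $d=3$, and $S^\perp$ is the cycle $(3,4,3,4)$;
- $d=2$, and $S^\perp$ is $(3,4,4)$ or has a label at least 6.

### 5.2. The case $d=3$

Here $n\le7$, so $\det R$ is a product of integers at most 5. Suppose no label of $\Sigma$ is divisible by 7. Then 7 is unramified in $K$, and $\det S$ is a unit at the primes above 7. Since $\det S^\perp=-7$, this contradicts (4).

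So some label $m$ is divisible by 7. Take that edge as $S=\{s,s'\}$. By §5.1, $n=5$ and $S^\perp$ is a cycle $1,2,3,4$, with label 4 on the edges $23$ and $41$.

The spherical diagram $\{s,1,2,3\}$ is an edge of the polyhedron, with one end on $s'$. Its other end lies on a facet $y\notin S\cup S^\perp$. By (V3), $\{1,2,3,y\}$ is spherical. So $y$ has at most one edge to $\{1,2,3\}$, and that edge is simple and ends at 1 or 3.

Put $w=w(y,4)<2$. The inverse Gram matrix of the cycle has first row $-\frac17(2,5,4\sqrt2,3\sqrt2)$, and the other rows follow by symmetry. So the projection of $y$ to the span of the cycle has squared length $-\frac27F$, where
$$F\in\{w^2,\ \ 1+3\sqrt2\,w+w^2,\ \ 1+5w+w^2\}.$$
In particular $F<15$.

Put $u=w(y,s)$, $u'=w(y,s')$ and $\eta=2\cos(\pi/m)$. The weights $u,u'$ are not both zero, and $\langle y,y\rangle=2$ gives
$$F=\frac{7(u^2+u'^2+\eta uu')}{4-\eta^2}-7.$$
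The bound $F<15$ forces $m=7$ and $\{u,u'\}=\{0,1\}$ or $\{0,\sqrt2\}$. Thus $F\approx2.296$ or $F\approx11.592$.

The resulting solutions $w\in[0,2)$ are, to three decimals,
$$0.247,\quad0.286,\quad1.515,\quad1.604,\quad1.764.$$
None is a weight, since the weights in increasing order begin $0,\ 1,\ 1.414,\ 1.618,\ 1.732,\ 1.802$.

This excludes $d=3$. It also excludes all labels at least 7, since they give $d=n-2\ge3$.

### 5.3. The case $d=2$

Now $S$ is $H_3$ or $H_4$, and the triangle $L=S^\perp$ is $(3,4,4)$ or has a 6-edge. Let $J\subset L$ be an edge with the largest label. Let $s$ be the end node of $S$ away from the label 5.

The diagram $J\cup(S\setminus s)$ is an edge of the polyhedron. It contains a label 5, so both ends are finite. One end lies on $s$, and the other on a facet $y\notin S\cup L$. In particular, $J\cup\{y\}$ is spherical and $y$ is joined to $S$.

Let the projections of $y$ to the spans of $S$ and $L$ have squared lengths $2+N$ and $-N$. We compute $N$ in two ways.

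**From $S$.** The inverse Gram matrix of $H_3$ is
$$\frac{\varphi^2}{2}\begin{pmatrix}3&2\varphi&\varphi\\2\varphi&4&2\\ \varphi&2&4-\varphi^2\end{pmatrix}.$$
That of $H_4$ has positive entries. Its diagonal entry at $s$ is $2\varphi^2$, and its other diagonal entries exceed 18. All weights lie in $\{0,1,\sqrt2,\varphi,\sqrt3\}$. So either $N>4$ or, to three decimals,
$$N\in\{1.618,\ 1.927,\ 2.736,\ 3.236,\ 3.427\}.\tag{5}$$

**From $L$.** Let $w$ be the weight between $y$ and the node $L\setminus J$. If $J$ is a 6-edge, then $y\perp J$, and $N=w^2/|\det L|\le3/2$.

If $L=(3,4,4)$, then $y$ has at most one edge to $J$, and that edge is simple. Inverting the Gram matrix gives
$$N\in\left\{\frac{w^2}3,\ \ \frac{1+4w+w^2}3,\ \ \frac{3+6\sqrt2\,w+2w^2}6\right\}.$$
So either $N\le1$ or, to three decimals,
$$N\in\{2,\ 2.248,\ 2.886,\ 3.167,\ 3.363,\ 3.643,\ 3.661,\ 3.949\}.$$

In every case $N<4$ and $N$ is not in (5). This contradiction proves Theorem 2. ∎

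## References

[Br] N. Bredon, *On ADEG-polyhedra in hyperbolic spaces*, arXiv:2507.05153 (2025).

[CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[FT] A. Felikson, P. Tumarkin, *On hyperbolic Coxeter polytopes with mutually intersecting facets*, J. Combin. Theory Ser. A 115 (2008), 121–146.

[IH] H.-C. Im Hof, *Napier cycles and hyperbolic Coxeter groups*, Bull. Soc. Math. Belg. Sér. A 42 (1990), 523–545.

[JKRT] N. Johnson, R. Kellerhals, J. Ratcliffe, S. Tschantz, *The size of a hyperbolic Coxeter simplex*, Transform. Groups 4 (1999), 329–353.

[Pr] M. N. Prokhorov, *On polyhedra of finite volume in Lobachevskii space with dihedral angles π/2 and π/3* (Russian), Lectures in Mathematics and its Applications, vol. 2, no. 2, Steklov Institute, 1988, 151–187.

[SW] R. Scharlau, C. Walhorn, *Integral lattices and hyperbolic reflection groups*, Astérisque 209 (1992), 279–291.

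[Vi] È. B. Vinberg, *Hyperbolic reflection groups*, Uspekhi Mat. Nauk 40 (1985), 29–66.
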